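# Shapley values, bargaining sets and nucleoli of $k$-distant convex games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a convex game the Shapley value is in the core, the bargaining set equals the core, and the nucleolus can be computed in polynomial time. We determine how much of each theorem survives in $k$-distant convex games, where convexity is required only of coalitions that differ in at least $k$ players. First, if $k=3$ or there are at least $64(k-1)^2$ players, a coalition can block the Shapley value only if it has at most $k-2$ members or at most $k-2$ outsiders. The bound $k-2$ is sharp. Second, the bargaining set equals the core in all $k$-distant convex games with a nonempty core if and only if $k\le4$. Third, for every fixed $k$ the nucleolus and the least core can be computed in polynomial time, and the exponent must grow linearly in $k$.

## 1 Introduction

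A transferable-utility (TU) game $(N,v)$ is *convex* if

$$v(S\cup T)+v(S\cap T)\ge v(S)+v(T)\tag{1}$$

for all $S,T\subseteq N$. Convexity makes the main solution concepts agree with the core. The Shapley value is a core allocation (Shapley, 1971), and the bargaining set equals the core (Maschler et al., 1972). The nucleolus can also be computed in polynomial time (Faigle et al., 2001).

A small friction can destroy convexity, and with it the proofs of these theorems.

**Example 1.** Suppose that work is done in pairs, so that a coalition of odd size loses one unit. Let $v(S)=\binom{|S|}{2}$ if $|S|$ is even, and $v(S)=\binom{|S|}{2}-1$ otherwise. Then (1) fails only for coalitions that differ by exchanging one player for another. Yet every marginal worth vector is blocked by a coalition of each even size $2j<|N|$: the first $2j-1$ players together with the $(2j+1)$-th receive one unit less than their worth. Hence the Shapley value is not an average of marginal worth vectors lying in the core, as it is in Shapley's proof.

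Following Mizutani (2024), a game is *$k$-distant convex* if (1) holds whenever $|S\triangle T|\ge k$. These classes run from convex games ($k=2$) to all games ($k>|N|$). Bando et al. (2026a) characterize core nonemptiness for $k=3$. They ask about larger $k$, about the Shapley value, the nucleolus and the least core, and about which results on convex games remain true. We extend each of the three theorems above and show where the extension stops.

First, the Shapley value can be blocked only by very small or very large coalitions (Theorem 1). In particular, it is in the core when no violation of convexity involves coalitions near $\emptyset$ or $N$. The proof writes the surplus of a coalition as a weighted sum over a grid and decomposes the weights into long strips.

Second, the bargaining set equals a nonempty core for $k\le4$, and this fails for $k=5$ (Theorem 2). The result contains both the theorem of Maschler et al. (1972) and, for the grand coalition, the four-player theorem of Solymosi (2002).

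Third, the nucleolus and the least core can be computed in time polynomial in $|N|^k$ and the bit length of the worths, whether or not the core is empty (Theorem 3).

Section 2 gives the definitions, Section 3 the main results, and Section 4 two applications. Section 5 concludes. Omitted proofs are in the Appendix.

### 1.1 Related literature

Mizutani (2024) shows that $k$-distant submodular functions can be minimized in polynomial time. We use his algorithm as a subroutine, and we adapt his uncrossing argument and his clique construction. Bando et al. (2026b) show that in a subclass of 3-distant convex games some marginal worth vector is in the core.

The best-known weakening of convexity that keeps the Shapley value in the core is average convexity (Sprumont, 1990; Iñarra and Usategui, 1993). It forces a nonempty core, so it does not cover our games.

For the bargaining set, Getán et al. (2015) treat games whose proper subgames are convex, and Solymosi (1999) gives a criterion in terms of maximal excesses. As in that work and in Maschler et al. (1972), we build objections from a coalition of maximal excess. The new difficulty is that its excess need not be divisible in a way that satisfies all its subcoalitions.

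Maggiorano et al. (2025) give a combinatorial algorithm for the nucleolus of a convex game. The reduction of the nucleolus to maximizing the excess outside a linear subspace is known (Könemann and Toth, 2020; Ebert and Ellerbrock, 2026). Our contribution is to solve that problem for $k$-distant convex games. The ideas of fixing a few players and of using inclusion–exclusion come from Goemans and Ramakrishnan (1995) and Nägele et al. (2019), who treat submodular functions.

## 2 Model

Let $N=\{1,\dots,n\}$ with $n\ge2$, and let $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. We write $T+i$ and $T-i$ for adding and removing a player, $\chi_T$ for the characteristic vector of $T$, and $x(T)=\sum_{i\in T}x_i$.

An allocation $x\in\mathbb R^N$ is *efficient* if $x(N)=v(N)$. It is an *imputation* if, in addition, $x_i\ge v(\{i\})$ for all $i$. The *excess* of $T$ is $e(T,x)=v(T)-x(T)$, and $T$ *blocks* $x$ if its excess is positive. The *core* is the set of efficient allocations that no coalition blocks.

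**Definition 1.** Let $k\ge2$. A set function is *$k$-distant convex* if it satisfies (1) whenever $|S\triangle T|\ge k$.

Note that (1) always holds for nested sets. The property is preserved by adding an additive function, by restricting to an interval $\{T:A\subseteq T\subseteq B\}$, and by passing to the *reflected game* $v^*(T)=v(N\setminus T)-v(N)$. We write $\ell=k-1$ throughout.

Let $m_i(T)=v(T+i)-v(T)$ for $i\notin T$. The *Shapley value* $\varphi_i$ is the expected value of $m_i$ at the set of predecessors of $i$ in a uniformly random ordering.

At an imputation $x$, an *objection* of $p$ against $q$ is a pair $(S,u)$ with $p\in S$, $q\notin S$, and a strictly positive vector of gains $u\in\mathbb R^S$ with $u(S)=e(S,x)$. It is *justified* if

$$e(T,x)<u(T\cap S)\quad\text{for every }T\text{ with }q\in T,\ p\notin T.\tag{2}$$

The *bargaining set* (Davis and Maschler, 1967) is the set of imputations with no justified objection. It contains the core.

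The *least core* is the set of efficient allocations that minimize the largest excess of a proper nonempty coalition. That minimum is its *value*. The *prenucleolus* lexicographically minimizes the decreasingly ordered vector of these excesses over efficient allocations. The *nucleolus* does so over imputations, when they exist (Schmeidler, 1969).

We use the following result.

**Proposition 1 (Mizutani, 2024, Theorem 1.1).** An integer-valued $k$-distant convex function on $2^N$, given by a value oracle and bounded in absolute value by $M$, can be maximized in time polynomial in $n^k$ and $\log M$.

## 3 Main results

### 3.1 The Shapley value

**Theorem 1.** Let $v$ be $k$-distant convex with $k\ge3$. Suppose that $k=3$ or $n\ge64(k-1)^2$. Then $\varphi(S)\ge v(S)$ for every $S$ with $k-1\le|S|\le n-k+1$.

Thus the Shapley value of a 3-distant convex game is in the core if and only if $v(\{i\})\le\varphi_i\le m_i(N-i)$ for all $i$. The range of sizes cannot be enlarged, and some condition on $n$ is needed for $k=4$.

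**Proposition 2.**

(a) Let $1\le s\le k-2$ and $s<n$. There is a $k$-distant convex game whose Shapley value is blocked by a coalition of size $s$, and one in which it is blocked by a coalition of size $n-s$.

(b) There is a six-player 4-distant convex game whose Shapley value is blocked by a three-player coalition.

The exceptional coalitions can gain only a little. Let $\Delta$ be the maximum of $m_i(T)-m_i(T')$ over all $i$ and all $T\subseteq T'\subseteq N-i$.

**Corollary 1.** Under the assumptions of Theorem 1, the following hold.

(a) Every excess at $\varphi$ is at most $(k-2)^2\Delta/(n-k+3)$.

(b) If (1) also holds whenever $|S\cap T|\le k-3$ or $|S\cup T|\ge n-k+3$, then $\varphi$ is in the core.

We now prove Theorem 1. Fix $S$, and let $s=|S|$ and $r=n-s$. Reversing the random ordering shows that the Shapley value of $v^*$ is $\varphi^*=-\varphi$. Therefore

$$\varphi^*(N\setminus S)-v^*(N\setminus S)=\varphi(S)-v(S),\tag{3}$$

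and we may assume $r\ge s\ge\ell$.

Call the players of $S$ *members* and the others *outsiders*. Let $F(a,b)$ be the average worth of the coalitions with $a$ members and $b$ outsiders. For $1\le i\le s$ and $1\le j\le r$, put

$$H(i,j)=F(i,j)-F(i-1,j)-F(i,j-1)+F(i-1,j-1).$$

If $I$ and $J$ are intervals, the sum of $H$ over $I\times J$ telescopes. It is an average of the slack in (1) over pairs whose two differences have sizes $|I|$ and $|J|$. Hence this sum is nonnegative when $|I|+|J|\ge k$.

Let $B_i$ be the number of outsiders who precede the $i$-th member in the random ordering, and let $\theta(i,j)=\Pr(B_i\ge j)$. Given $B_i=b$, the expected marginal contribution of the $i$-th member is $F(i,b)-F(i-1,b)$. Since $v(S)=\sum_i[F(i,0)-F(i-1,0)]$, we obtain

$$\varphi(S)-v(S)=\sum_{i,j}\theta(i,j)H(i,j).$$

Call a function on an interval of integers *long* if it is a nonnegative combination of indicators of subintervals with at least $\ell$ elements. It suffices to write $\theta$ as a sum of terms, each of which is either long in $i$ for every $j$ or long in $j$ for every $i$.

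For $0\le t\le s-1$, let $q_t(j)$ be the probability that exactly $t$ members precede the $j$-th outsider. Then

$$\theta(i,j)=\sum_{t=0}^{s-1}\mathbf 1[i>t]\,q_t(j).\tag{4}$$

The $t$-th term is long in $i$ if $t\le s-\ell$. Two lemmas deal with the other terms.

**Lemma 1.** Let $g:\mathbb Z\to\mathbb R_{\ge0}$ vanish outside $[1,r]$. Suppose that $g$ is nondecreasing up to $j^*$ and nonincreasing from $j^*$ on. If $g(j)+g(j+\ell)\ge g(j^*)$ whenever $j<j^*<j+\ell$, then $g$ is long.

**Lemma 2.** Let $1\le t\le s-1$ and $r\ge s$.

(a) $q_t(j+1)\ge q_t(j)$ for $1\le j\le tr/s$.

(b) If $t(s-t)r^2\ge6\ell^2s^3$, then $q_t$ is long.

(c) If $\ell=2$, then $q_{s-1}$ is long.

**Proof of Theorem 1.** For $k=3$, the claim follows from (4) and Lemma 2(c). Suppose that $n\ge64\ell^2$, so that $r\ge32\ell^2$.

*Case 1: $s<4\ell$.* For $1\le t\le s-1$ we have $t(s-t)\ge s/2$. Also $r^2\ge12\ell^2s^2$. By Lemma 2(b), these terms of (4) are long in $j$. The term $t=0$ is long in $i$.

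*Case 2: $s\ge4\ell$.* Let $c=\lfloor s/2\rfloor+1$ and $c'=c+\ell-1\le3s/4$. Let $\rho(j)=\Pr(j\le B_c\le\ell-1)$. By (4), $\theta=\theta_1+\theta_2+\theta_3$, where

$$\theta_1(i,j)=\begin{cases}\theta(\min\{i,c\},j)&\text{if }i\le c',\\ \rho(j)&\text{if }i>c',\end{cases}$$

$$\theta_2(i,j)=\sum_{t=c}^{c'-1}\mathbf 1[t<i\le c']\,q_t(j),\qquad \theta_3(i,j)=\mathbf 1[i>c']\,\big(\theta(i,j)-\rho(j)\big).$$

For fixed $j$, the function $\theta_1(\cdot,j)$ is nondecreasing up to $c$ and constant on $[c,c']$. It then drops to the constant $\rho(j)\le\theta(c,j)$. Each nonempty upper level set is thus an interval containing $[c,c']$, so $\theta_1$ is long in $i$.

In $\theta_2$ we have $s/2\le t\le3s/4$, so $t(s-t)\ge3s^2/16$. Since $r^2/s\ge r\ge32\ell^2$, Lemma 2(b) shows that $\theta_2$ is long in $j$.

Finally, fix $i>c'$ and let $g=\theta_3(i,\cdot)$. We have $B_c\ge B_{s+1-c}$, and $B_{s+1-c}$ is distributed as $r-B_c$. Hence $\Pr(B_c\ge r/2)\ge1/2$, which gives

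$$\Pr(B_i\ge2\ell-1)\ge\tfrac12\ge\Pr(B_c\le\ell-1).\tag{5}$$

In particular, $g\ge0$. For $1\le j<\ell$, equation (4) and Lemma 2(a) give

$$g(j+1)-g(j)=\Pr(B_c=j)-\Pr(B_i=j)=\sum_{t=c}^{i-1}\big(q_t(j+1)-q_t(j)\big)\ge0.$$

For $j\ge\ell$, the function $g(j)=\Pr(B_i\ge j)$ is nonincreasing. For $1\le j<\ell$ we also have $g(j)\ge g(\ell)-\Pr(B_c\le\ell-1)$ and $g(j+\ell)\ge\Pr(B_i\ge2\ell-1)$. By (5), Lemma 1 applies with $j^*=\ell$. Thus $\theta_3$ is long in $j$. ∎

### 3.2 The bargaining set

**Theorem 2.** If $k\le4$, the bargaining set of every $k$-distant convex game with a nonempty core equals its core. For $k\ge5$ this is false.

An $n$-player game with a nonempty core is $n$-distant convex, because $|S\triangle T|=n$ only for complementary coalitions. So the theorem covers all four-player games with a nonempty core.

The same observation proves the negative part. In the five-player market of Maschler (1976),

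$$v(S)=\min\{|S\cap\{1,2\}|,\ \tfrac12|S\cap\{3,4,5\}|\}.$$

Its core is $\{(0,0,\frac12,\frac12,\frac12)\}$, while its bargaining set also contains $(\frac34,\frac34,0,0,0)$.

For the positive part, let $v$ be 4-distant convex with a nonempty core, and let $x$ be an imputation outside the core. We must find a justified objection.

Write $e(T)=e(T,x)$ and $\mu=\max_Te(T)>0$. Let $S$ be a *largest* coalition with excess $\mu$. Since $e(N)=0$ and $e(\{i\})\le0$, we have $2\le|S|\le n-1$. Call two coalitions *close* if they are not nested and differ in at most three players. The function $e$ satisfies (1) for every pair that is not close. We use two observations.

**(O1)** If $T\not\subseteq S$ and $T$ is not close to $S$, then $e(T)<e(T\cap S)$. This follows from (1) and $e(T\cup S)<\mu$.

**(O2)** It suffices to find a *nonnegative* vector $u$ with total $\mu$, on a coalition of excess $\mu$, that satisfies (2). A small perturbation makes $u$ strictly positive.

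**Lemma 3.** If $|S|\le3$ or $|S|=n-1$, there is a justified objection.

**Proof of Theorem 2.** By Lemma 3, assume $4\le|S|\le n-2$. Suppose that no objection is justified. By (O1), every nonempty $T$ disjoint from $S$ has $e(T)<0$. Hence the following program is feasible:

$$\text{minimize }u(S)\quad\text{subject to }u\in\mathbb R^S_{\ge0},\quad u(T\cap S)\ge e(T)\ \text{ for all }T\subseteq N.$$

Let $u$ be optimal, with value $\mu+\gamma$ and support $P$.

Suppose that $u_p>\gamma$ for some $p$. Set $u_p$ to zero and spread the positive amount $\mu-u(S-p)$ evenly over $S$. This gives a justified objection of $p$ against any $q\notin S$. Therefore $u_p\le\gamma$ for all $p$, and in particular $\gamma>0$.

Call $p$ *critical* if $u_p=\gamma$, and call $T$ *tight* if $u(T\cap S)=e(T)$. We have four properties.

**(T1)** No tight coalition contains $P$. Its excess would be $\mu+\gamma$.

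**(T2)** If two tight coalitions are not close, their union is tight. This follows from (1) and the feasibility of $u$.

**(T3)** A tight $T\not\subseteq S$ has the form $(S\setminus D)+q$ with $q\notin S$, $D\subseteq S$ and $1\le|D|\le2$. If two such coalitions have different $q$, their sets $D$ are nested.

Indeed, $T$ is close to $S$ by (O1). The only other form of a close coalition is $S-p+q+q'$. If it were tight, its excess would be $\mu+\gamma-u_p\ge\mu$, contrary to the choice of $S$. If the two sets $D$ were not nested, (T2) would give a tight coalition with two players outside $S$.

**(T4)** If a tight coalition misses exactly one player $p$ of $P$, then $p$ is critical. For each critical $p$ and each $q\notin S$, there is a tight coalition $(S\setminus D_{pq})+q$ with $p\in D_{pq}$.

The first claim follows from $\mu+\gamma-u_p\le\mu$. If the second failed, then $u$ with $u_p$ set to zero would satisfy (2).

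It follows that **at most two players are critical**. Suppose that $p_1,p_2,p_3$ are critical, and take distinct $q,q'\notin S$. The sets $D_{p_1q}$ and $D_{p_2q'}$ are nested, so one of them, say the first, is $\{p_1,p_2\}$. It is then not nested with $D_{p_3q'}$, contrary to (T3).

The dual program maximizes $\sum_Ty_Te(T)$ over $y\ge0$ subject to $\sum_{T\ni i}y_T\le1$ for $i\in S$. Among its optimal solutions supported on coalitions of positive excess, choose one that minimizes $\sum_Ty_T|T||N\setminus T|$. Let $\mathcal L$ be its support.

Any two members of $\mathcal L$ are nested or close. Otherwise we could move weight to their union and intersection, discard coalitions of nonpositive excess, and reduce the sum. By complementary slackness, all members of $\mathcal L$ are tight.

Put $\eta=\sum_Ty_T-1$. Each player of $S$ is missed by total weight at least $\eta$. Each player of $P$ is missed by weight exactly $\eta$.

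Let $R$ be a smallest member of $\mathcal L$. Then $|R\cap S|\ge2$, by $e(R)>0$ if $R\subseteq S$ and by (T3) otherwise. The set $J=P\setminus R$ is nonempty by (T1). A member $T\in\mathcal L$ that does not contain $R$ is close to $R$ and at least as large. Hence $|R\setminus T|=1$ and $|T\setminus R|\le2$.

For $i\in R\cap S$ and $j\in J$, some $T_{ij}\in\mathcal L$ misses $i$ and contains $j$. Otherwise, since $R$ misses $j$ but not $i$, player $j$ would be missed by weight greater than $\eta$.

*Case 1: $J=\{j\}$.* By (T1) and (T4), the coalition $R$ shows that $j$ is critical, and $T_{ij}$ shows that each $i\in R\cap S$ is critical. This gives three critical players, a contradiction.

*Case 2: $|J|\ge2$.* Take distinct $i,i'\in R\cap S$ and distinct $j,j'\in J$. The coalitions $T_{ij}$ and $T_{i'j'}$ differ in $i$ and $i'$ and are not nested. They are therefore close, and their parts outside $R$ are nested. By symmetry, assume $T_{ij}\setminus R=\{j,j'\}$.

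For every $j''\in J$, the set $T_{i'j''}\setminus R$ is likewise nested with $\{j,j'\}$ and has at most two elements. Hence $J=\{j,j'\}$. By (T1) and (T4), the coalition $T_{ij}$ shows that $i$ is critical.

We have $R\subseteq S$. Otherwise $R=(S\setminus J)+q$ by (T3), and $J$ is not nested with $D_{iq'}$ for $q'\ne q$.

For $q\notin S$, write $T^q=(S\setminus D_{iq})+q$. Suppose that $D_{iq}$ misses $J$. Then $T^q$ and $R$ differ in $i,j,j',q$, and their union contains $P$. This contradicts (T1) and (T2). So $D_{iq}=\{i,j''\}$ for some $j''\in J$, and by (T3) the player $j''$ is the same for all $q$.

Finally, $T_{i'j''}$ contains $i$ and $j''$, and by (T3) it misses some $q\notin S$. It differs from $T^q$ in $i,j'',i',q$, and their union contains $S$. This again contradicts (T1) and (T2). ∎

### 3.3 The nucleolus and the least core

**Theorem 3.** Let $v$ be an integer-valued $k$-distant convex game, given by a value oracle, with $|v|\le M$. The least-core value, a least-core allocation, the prenucleolus and, if imputations exist, the nucleolus can be computed in time polynomial in $n^k$ and $\log M$.

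The dependence on $k$ cannot be avoided.

**Proposition 3.** Let $k\ge5$ and $n>d=\lfloor(k-1)/2\rfloor$. A deterministic algorithm that computes the nucleolus or the least-core value of $k$-distant convex games needs at least $\binom nd$ oracle calls in the worst case.

Faigle et al. (2001) compute a point of the prekernel in the least core, which is the nucleolus for convex games. That route is closed already for $k=3$. The glove market with two left and two right gloves is 3-distant convex, and its whole core, a segment, lies in the prekernel. We use a different structural result.

Let $f$ be a set function whose values are all distinct. Call $X$ *anchored* if there are disjoint sets $A$ and $B$, each of size at most $2\ell$, such that $X$ differs in at most $\ell$ players from the maximizer of $f$ on $\{T:A\subseteq T\subseteq N\setminus B\}$. There are at most $(n+1)^{5\ell}$ anchored sets.

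**Proposition 4.** Let $f$ be $k$-distant convex with distinct values. For every proper linear subspace $L$ of $\mathbb R^N$, the maximizer of $f$ on $\{T:\chi_T\notin L\}$ is anchored.

The proof rests on the following lemma.

**Lemma 4.** Let $h$ be $k$-distant convex on $2^V$ with distinct values. Let $a\in\mathbb R^V$ and $\alpha\ne0$. Suppose that $a(D)=\alpha$ whenever $h(D)>h(\emptyset)$. Then there is $A\subseteq V$ with $|A|\le2\ell$ such that the maximizer of $h$ on the subsets of $V\setminus A$ has fewer than $\ell$ elements.

*Proof.* Denote that maximizer by $D(A)$. Suppose that $|D(A)|\ge\ell$ whenever $|A|\le2\ell$.

Put $D_1=D(\emptyset)$ and $Y_t=D_1\cap\dots\cap D_t$. While $|Y_t|\ge\ell$, choose an $\ell$-element set $Z_t\subseteq Y_t$ and put $D_{t+1}=D(Z_t)$. The process stops at some $m\ge2$ with $|Y_m|<\ell$. Choose an $\ell$-element set $Z_m$ with $Y_m\subseteq Z_m\subseteq D_m$, and put $D_{m+1}=D(Z_{m-1}\cup Z_m)$. By construction,

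$$D_1\cap\dots\cap D_{m+1}=\emptyset,\qquad |D_s\setminus D_t|\ge\ell\ \text{ for all }s<t.$$

We claim that $h(U)>h(\emptyset)$ for every union $U$ of one or more of these sets. This holds for a single $D_t$, since it is a nonempty maximizer. Let $U$ be a union of sets with indices below $t$, and suppose that $D_t\not\subseteq U$. Then $|U\triangle D_t|\ge k$, so

$$h(U\cup D_t)\ge h(U)+h(D_t)-h(U\cap D_t)\ge h(U).$$

The claim follows by induction. Thus $a(U)=\alpha$ for all these unions, and inclusion–exclusion gives

$$0=a\Big(\bigcap_tD_t\Big)=\sum_{I\ne\emptyset}(-1)^{|I|+1}\,a\Big(\bigcup_{t\in I}D_t\Big)=\alpha,$$

a contradiction. ∎

**Proof of Proposition 4.** Let $X$ be the maximizer. Choose $a$ orthogonal to $L$ with $a(X)\ne0$. Every $T$ with $f(T)>f(X)$ has $a(T)=0$.

Apply Lemma 4 to $D\mapsto f(X\setminus D)$ with $\alpha=a(X)$ to obtain $A\subseteq X$. Apply it to $D\mapsto f(X\cup D)$ with $\alpha=-a(X)$ to obtain $B\subseteq N\setminus X$. Let $Y$ maximize $f$ on $\{T:A\subseteq T\subseteq N\setminus B\}$.

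If $X$ and $Y$ are nested, they differ in fewer than $\ell$ players by the choice of $A$ and $B$. Suppose that they are not nested and $|X\triangle Y|\ge k$. The sets $X\cap Y$ and $X\cup Y$ lie in the same interval, so both have smaller value than $Y$. By (1), both have larger value than $X$. Hence $a$ vanishes on $Y$, $X\cap Y$ and $X\cup Y$. This forces $a(X)=0$, a contradiction. ∎

**Proof of Theorem 3.** Given a rational $x$, scale $e(\cdot,x)$ to be integer-valued, multiply it by $2^n$, and add $\sum_{i\in T}2^{i-1}$. The result is $k$-distant convex, has distinct values, and respects strict inequalities between excesses. Proposition 1 lets us list its anchored sets. By Proposition 4, we can therefore maximize $e(T,x)$ subject to $\chi_T\notin L$, for any given rational subspace $L$, within the stated time.

We now run the scheme of Maschler et al. (1979). Let $P_0$ be the set of efficient allocations, or the set of imputations in the case of the nucleolus. Let $L_0$ be the span of $\chi_N$. While $L_{t-1}\ne\mathbb R^N$, solve

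$$\text{minimize }\varepsilon\quad\text{subject to }x\in P_{t-1},\quad e(T,x)\le\varepsilon\ \text{ whenever }\chi_T\notin L_{t-1}.$$

Let $\varepsilon_t$ be the optimal value and $P_t$ the set of optimal allocations. Let $L_t$ be the space of linear functionals that are constant on $P_t$. The dimension of $L_t$ increases at each stage, and the last $P_t$ consists of the (pre)nucleolus. Over efficient allocations, $P_1$ is the least core.

The first paragraph supplies a separation oracle for each stage. To bound the size of the numbers, consider the polyhedron of all $(x,\xi_1,\dots,\xi_t)$ such that $x\in P_0$ and $e(T,x)\le\xi_j$ whenever $j\le t$ and $\chi_T\notin L_{j-1}$. It contains no line, and its constraint coefficients are $0$ or $\pm1$. The vector $(\varepsilon_1,\dots,\varepsilon_t)$ is the lexicographic minimum of $\xi$. It is therefore attained at a vertex and has polynomial encoding length.

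For polyhedra with such descriptions, a separation oracle suffices to optimize and to find the affine hull in polynomial time (Grötschel et al., 1988, Chapter 6). Thus each of the at most $n-1$ stages can be carried out within the stated bound. ∎

## 4 Applications

### 4.1 Bertrand oligopoly with merger synergies

Bando et al. (2026a) study a Bertrand game in which mergers reduce costs by coalition-specific amounts. Under the conditions of their Proposition 3(b), the game is 3-distant convex. Their Appendix B also shows that $m_i(T')\ge m_i(T)$ whenever $T\subseteq T'\subseteq N-i$ and $|T|\ne1$.

For $n\ge4$, these facts give $m_i(\emptyset)\le m_i(T)\le m_i(N-i)$ for all $T\subseteq N-i$. By Theorem 1, the Shapley value is in the core, even where convexity fails. It is thus a stable division of profits that reflects the synergies without depending on an ordering of the firms. By Theorem 2, every imputation outside the core meets a justified objection.

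### 4.2 Games with an empty core

For $k=3$, the nucleolus has a closed form when the core is empty. Let $v$ be 3-distant convex with $n\ge3$ and $v(N)\ge\sum_iv(\{i\})$. Theorem 1 of Bando et al. (2026a) states that the core is nonempty if and only if

$$\varepsilon^*:=\frac1n\Big(\sum_iv(N-i)-(n-1)v(N)\Big)\le0.$$

Suppose that $\varepsilon^*>0$. Subtracting $\varepsilon^*$ from the worth of every proper nonempty coalition preserves 3-distant convexity. By the cited theorem, the new game has a nonempty core.

At every efficient allocation of $v$, the excesses of the coalitions $N-i$ average to $\varepsilon^*$. Hence the least core is the single point

$$x_i=v(N)-v(N-i)+\varepsilon^*.$$

This is an imputation, since $v(N)-v(N-i)\ge v(\{i\})$. It is therefore both the prenucleolus and the nucleolus.

## 5 Conclusion

The three classical theorems respond differently to local violations of convexity. The Shapley value can be blocked only by the smallest and largest coalitions. The bargaining set equals a nonempty core up to $k=4$ and no further. The nucleolus is tractable for every fixed $k$.

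Several questions remain. We do not claim that the bound $64(k-1)^2$ is optimal. Our nucleolus algorithm uses the ellipsoid method and is only weakly polynomial, so a combinatorial algorithm is still wanted. We also do not know whether the core remains tractable when (1) is required only of pairs with both $|S\setminus T|\ge k$ and $|T\setminus S|\ge k$.

## Appendix A. Omitted proofs in Section 3

### Proof of Proposition 2

(a) Fix $S$ with $|S|=s$, and write $a=|T\cap S|$ and $b=|T\setminus S|$. Let

$$v(T)=2s\binom b2-a\cdot\mathbf 1[b=1].$$

Take $T$ and $T'$ with $|T\triangle T'|\ge k$. If both differences contain outsiders, the first term contributes at least $2s$ to the slack in (1), and the second at least $-2s$.

Otherwise, say $T\setminus T'\subseteq S$. Then $T'\setminus T$ contains at least $k-s\ge2$ outsiders. The second term therefore vanishes at $T'$ and $T\cup T'$, and it is no smaller at $T\cap T'$ than at $T$. The first term is convex. So $v$ is $k$-distant convex.

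Moreover, $\varphi(S)=-\sum_i\Pr(B_i=1)<0=v(S)$. By (3), $N\setminus S$ blocks the Shapley value of $v^*$.

(b) Let $n=6$ and $|S|=3$. With the same notation, let

$$v(T)=\binom a2+\binom b2-\mathbf 1[(a,b)=(2,1)].$$

Consider a pair that is not nested. If both differences contain members, or both contain outsiders, the binomial terms compensate for the last term. Otherwise one difference consists of members and the other of outsiders. A violation then requires the union or the intersection to have type $(2,1)$, which forces $|T\triangle T'|\le3$. So $v$ is 4-distant convex.

Finally, $\varphi(S)-v(S)=\Pr(B_3=1)-\Pr(B_2=1)=-3/20$. ∎

### Proof of Corollary 1

By Theorem 1 and (3), it suffices to consider $|S|\le k-2$. Reflection preserves both $\Delta$ and the hypothesis of (b). Let $Q_i$ be the set of predecessors of $i$. Then

$$\varphi(S)-v(S)=\sum_{i\in S}\mathbb E\big[m_i(Q_i)-m_i(Q_i\cap S)\big].$$

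The bracket is the slack in (1) for the pair $Q_i$ and $(Q_i\cap S)+i$. Their intersection has at most $k-3$ players, which proves (b).

In general, the bracket is at least $-\Delta$, and it is nonnegative unless $1\le|Q_i\setminus S|\le k-2$. Since $|Q_i\setminus S|$ is uniform on $\{0,\dots,n-|S|\}$, that event has probability at most $(k-2)/(n-k+3)$. This proves (a). ∎

### Proof of Lemma 1

Let $G=g(j^*)$. For $0<y<G$, let $\alpha(y)$ and $\beta(y)$ be the smallest and largest $j$ with $g(j)\ge y$. Checking $j\le j^*$ and $j\ge j^*$ separately gives

$$g=\int_0^G\mathbf 1_{[\alpha(y),\,\beta(G-y)]}\,dy.$$

Suppose that one of these intervals has fewer than $\ell$ elements, and put $j=\alpha(y)-1$. Then $j<j^*\le\beta(G-y)<j+\ell$. Hence $g(j)+g(j+\ell)<y+(G-y)=G$, contrary to the hypothesis. ∎

### Proof of Lemma 2

Put $w=s-t$. Counting arrangements gives

$$q_t(j)=\binom{t+j-1}{t}\binom{w+r-j}{w}\Big/\binom ns.$$

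For $1\le j<r$, it follows that

$$\frac{q_t(j+1)}{q_t(j)}=e^{\lambda(j)},\qquad\lambda(y)=\ln\Big(1+\frac ty\Big)-\ln\Big(1+\frac w{r-y}\Big).$$

The function $\lambda$ is decreasing and vanishes at $y_0=tr/s$. This proves (a), and shows that $q_t$ is unimodal with peak $j^*=\lceil y_0\rceil$.

(b) The hypothesis implies $y_0^2\ge6\ell^2$ and $(r-y_0)^2\ge6\ell^2$. For $|y-y_0|\le\ell$ we therefore have $y\ge y_0/2$ and $r-y\ge(r-y_0)/2$. Hence

$$|\lambda'(y)|\le\frac t{y^2}+\frac w{(r-y)^2}\le\frac{4s^3}{twr^2}\le\frac2{3\ell^2},$$

and $|\lambda(y)|\le2/(3\ell)$ on this range. Thus $q_t(j)\ge e^{-2/3}q_t(j^*)\ge q_t(j^*)/2$ whenever $|j-j^*|<\ell$. Lemma 1 applies.

(c) Here $w=1$ and $t\le y_0\le r-1$. By Lemma 1, it suffices to show $q_t(j^*-1)+q_t(j^*+1)\ge q_t(j^*)$. If $y_0$ is an integer, then $q_t(j^*+1)=q_t(j^*)$. Otherwise $j^*-1\ge t$ and $j^*\le r-1$. The ratio formula then shows that both neighbors are at least $q_t(j^*)/2$. ∎

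### Proof of Lemma 3

Suppose that no objection is justified. Let $z$ be a core allocation minus $x$. Then $z(N)=0$ and $e(T)\le z(T)$ for all $T$.

*Case 1: $S=\{p,p'\}$.* Since $z(S)>0$, some $q\notin S$ has $z_q<0$. For any such $q$, try the objection of $p$ against $q$ that gives all of $\mu$ to $p'$.

A coalition $T\ni q$ disjoint from $S$ has $e(T)<0$, by $z_q<0$ if $T=\{q\}$ and by (O1) otherwise. Coalitions with three or more players have excess below $\mu$. So (O2) forces $e(\{p',q\})=\mu$. By symmetry, $e(\{p,q\})=\mu$.

Adding the inequalities for the three pairs gives $z(\{p,p',q\})>0$. Hence a second player $q'\notin S$ has $z_{q'}<0$. The disjoint coalitions $\{p,q\}$ and $\{p',q'\}$ both have excess $\mu$. Their union has excess at least $2\mu$, a contradiction.

*Case 2: $S=N-q$ and $|S|\ge3$.* Here $z_q\le-\mu$. Let $Z=\{i:z_i>0\}$, a nonempty subset of $S$. Fix $p\in Z$, and consider $T$ with $q\in T$ and $p\notin T$.

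If $T=N-p$ or $T=\{q\}$, then $e(T)\le z(T)<0$. If $|N\setminus T|\ge3$, then (1) for $T$ and $S$ gives $e(T)\le0$. The remaining coalitions are $N-p-t$ with $t\in S-p$. Put $d_t=\mu-e(N-p-t)\ge\mu+z_p+z_t$. Then

$$\sum_{t\in S-p}d_t\ge(|S|-1)\mu+(|S|-2)z_p+z(S)>\mu.$$

If all $d_t$ were positive, dividing $\mu$ among $S-p$ in proportion to them would satisfy (2). So some $c(p)\in S-p$ has $e(N-p-c(p))=\mu$, and hence $z_p+z_{c(p)}\le-\mu$. Since $z(N)=0$, this implies $|Z|\ge2$.

The player $c=c(p)$ is the same for all $p\in Z$. Otherwise two of the coalitions $N-p-c(p)$ would differ in four players and cover $N$. Their intersection would then have excess at least $2\mu$.

Take distinct $p,p'\in Z$. Let $p'$ object against $c$ using $S'=N-p-c$ with equal gains. Consider $T$ with $c\in T$ and $p'\notin T$. If $T\cap Z=\emptyset$, or $T=\{c,p\}$, or $T=N-p'$, then $e(T)\le z(T)<0$.

Otherwise $T$ meets $S'$, contains some $p''\in Z$, and misses at least two players. Then $T$ and $N-p''-c$ differ in at least four players and cover $N$, so (1) gives $e(T)\le0$. The objection is therefore justified, a contradiction.

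*Case 3: $|S|=3\le n-2$.* Write $S=\{p,a,b\}$, and let $q\notin S$. By (O1) and the choice of $S$, player $p$ has a justified objection against $q$ if

$$e(\{a,b,q\})<\mu\quad\text{and}\quad e(\{a,q\})^++e(\{b,q\})^+<\mu,\tag{6}$$

where $^+$ denotes the positive part. Indeed, one divides $\mu$ between $a$ and $b$ so as to exceed both terms of the sum.

Also, two disjoint coalitions with at least two players each have total excess below $\mu$, because their union is larger than $S$. Below, $q$ and $q'$ are distinct players outside $S$.

Suppose that $e(\{p,q'\})=\mu$ for some labeling. The three coalitions in (6) are disjoint from $\{p,q'\}$, so they have negative excess. Thus (6) holds.

Suppose that no such pair exists, but $e(\{p,a,q'\})=\mu$ for some labeling. Then $e(\{b,q\})<0$ and $e(\{a,q\})<\mu$. Applying (1) to $\{p,a,q'\}$ and $\{a,b,q\}$ gives $e(\{a,b,q\})<0$. Thus (6) holds.

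In the remaining case, all these pairs and triples have excess below $\mu$. If (6) fails for both $q$ and $q'$, then

$$e(\{a,q\})+e(\{b,q\})+e(\{a,q'\})+e(\{b,q'\})\ge2\mu.$$

These four coalitions form two disjoint couples, each with total excess below $\mu$. This is a contradiction. ∎

### Proof of Proposition 3

Let $v(T)=0$ for $|T|\le d$, let $v(T)=2(|T|-n)$ for $d<|T|<n$, and let $v(N)=1$. For $|G|=d$, obtain $v_G$ by raising the worth of $G$ to 2.

All these games are $k$-distant convex. To see this, take $S$ and $T$ that are not nested and differ in at least $2d+1$ players. We may assume $|S|>d$. If $|T|>d$, then (1) holds because every coalition $R$ is worth at least $2(|R|-n)$. If $|T|\le d$, then $T$ is worth at most 2, $S\cap T$ is worth at least 0, and $S\cup T$ is worth at least 2 more than $S$.

The game $v$ has a nonempty core, and by symmetry its nucleolus is the equal split. The game $v_G$ has an empty core. At each of its imputations, $G$ is the only coalition with positive excess, so its nucleolus gives everything to $G$.

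Thus $v$ and $v_G$ have different nucleoli and different least-core values. On input $v$, an algorithm must therefore query every $G$. ∎
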